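\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand{\catt}{\cF_{A,t}}
\newcommand{\cato}{\cF_{A,0}}
\newcommand{\cov}{\operatorname{Cor}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{On a short proof of linear response for discontinuous perturbations}
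\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Canestrari's theorems on Lipschitz dependence and linear response for discontinuous perturbations of a map with a smooth invariant density. For the perturbed Arnold cat map, we replace the coupling argument by an explicit seminorm which contracts in one iteration. We also state a regularity condition that the original proof of the abstract theorems uses tacitly, and show that they fail without it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of maps \(\cF_t\) with physical measures \(\mu_t\) has linear response if \(\mu_t(\vf)\) is differentiable at \(t=0\) for smooth observables \(\vf\). This holds for smooth uniformly hyperbolic systems \cite{Ruelle97} and for certain partially hyperbolic ones \cite{Dolgopyat04}. With singularities the answer depends on the perturbation. The Lorentz gas responds linearly to a small field \cite{CELS93}, while for piecewise expanding interval maps even Lipschitz dependence can fail \cite{Baladi07,BS08}. A survey is given in \cite{Baladi14}.

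Canestrari \cite{C24} found a mechanism that yields linear response in dimension two, and later applied it to billiards with holes \cite{C26}. The mass displaced by the perturbation concentrates along curves, and measures on curves can equidistribute. He proves two abstract theorems which assume such equidistribution. For the family
\begin{equation}\label{eq:cat}
\catt(x,y)=\bigl(\{x+y\},\{x+(2-t)y\}\bigr)
\end{equation}
he establishes it by a long coupling argument, and obtains
\begin{equation}\label{eq:cat-formula}
\lim_{t\to0}\frac{\mu_t(\vf)-m(\vf)}{t}=\sum_{k\ge0}\left[m(\vf)-\int_0^1\vf\circ\cato^k(u,u)\,du\right].
\end{equation}
We know of no other proof of these results. Here we prove the two theorems, the equidistribution and the formula, using no lemma of \cite{C24}.

The main simplification concerns \eqref{eq:cat}. On the torus this map has a single line of discontinuity, across which it jumps by \(t\). We measure an observable by its integrals over unstable segments and by their variation under stable translations. Composition with \(\catt\) multiplies the resulting seminorm by at most \(0.97\). Mixing enters through one identity: the translates of a segment average to Lebesgue measure. This dispenses with the complexity bound, the growth lemma, the mixing of the unperturbed map and the whole coupling scheme of \cite[Section 6]{C24}. The proof is Section \ref{sec:contraction}.

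For the abstract theorems we keep the telescopic sum of \cite{C24}, and its principle that the large part of the perturbation lives on a set of area \(O(t)\). One change of variables per branch gives all the perturbative estimates. We then pass to the limit in each term by showing that the limiting measure does not charge the discontinuities. This needs no quantitative comparison of orbits and no transversality.

One hypothesis requires comment. The abstract theorems of \cite{C24} are stated for \(\cC^2\) branches, but the bound on the derivative in \cite[Lemma 3.4]{C24} uses that the invariant density divided by the Jacobian has a Lipschitz derivative. We list this condition, for the unperturbed map only, as (H5). It cannot be omitted: Appendix \ref{sec:app} gives a family with \(\cC^2\) branches for which both theorems fail. Apart from this correction we assume nothing beyond the hypotheses of \cite{C24}. The appendix is not used in the proofs.

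Our seminorm is modeled on the strong stable and unstable norms of Demers and Liverani \cite{DL08}. The use of two exponents, and of matched and unmatched pieces, comes from there, although we need no compactness or spectral theory. Liss and Mattingly \cite{LM26} derive exponential mixing from anisotropic contraction estimates for a different hyperbolic map with singularities, in a large parameter regime. Weighting two quantities so that they contract in one step is in the spirit of \cite{HM11}. Section \ref{sec:response} adapts the proof of the extended continuous mapping theorem \cite{Billingsley68}.

Section \ref{sec:setting} states the abstract theorems, which are proved in Sections \ref{sec:Lip} and \ref{sec:response}. Sections \ref{sec:cat} and \ref{sec:contraction} treat the cat map and can be read on their own.

We write \(\cM=(0,1)^2\), \(m\) for Lebesgue measure, and \(\{y\}=y-\lfloor y\rfloor\). Functions in \(\cC^k(\cM)\) are \(\cC^k\) up to the boundary. Measures are signed Borel measures on \(\overline\cM\), and \(|\nu|\) is the variation of \(\nu\). We set \([K]_r=\{x\in\overline\cM: d(x,K)\le r\}\). Constants \(C\) depend only on the family of maps.

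\section{Setting and results}\label{sec:setting}

Fix a finite set \(\cJ\) and an open ball \(U\supset\overline\cM\). For \(t\in[0,\ve]\), let \(\cM^+_{j,t}\), \(j\in\cJ\), be disjoint open connected subsets of \(\cM\) with dense union, each bounded by finitely many compact \(\cC^1\) arcs. Let \(F_{j,t}\) be a \(\cC^2\) diffeomorphism from \(U\) onto its image, with \(\cM^-_{j,t}:=F_{j,t}(\cM^+_{j,t})\subseteq\cM\). The \(\cC^2\) norms of \(F_{j,t}\) and \(F_{j,t}^{-1}\) are bounded uniformly. The map \(\cF_t\) equals \(F_{j,t}\) on \(\cM^+_{j,t}\). Preimages of null sets are null, so its iterates are defined almost everywhere. Put
\[
\cS_t^\pm=\bigcup_{j\in\cJ}\partial\cM^\pm_{j,t},\qquad \cS_0^{+,k}=\bigcup_{i=0}^{k-1}\cF_0^{-i}(\cS_0^+)\setminus\partial\cM .
\]
Conditions (H0)--(H4) below are all assumed in \cite[Section 2]{C24}, the first two in a stronger form.

\begin{enumerate}
\item[(H0)] The set \(\cS_0^{+,k}\cap\cS_0^-\) is finite for every \(k\).
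\item[(H1)] There is \(Q>0\) such that, for all \(j\) and \(t\),
\[
\|F_{j,t}-F_{j,0}\|_{\cC^2}\le Qt,\qquad \cM^+_{j,0}\triangle\cM^+_{j,t}\subseteq[\partial\cM^+_{j,0}\setminus\partial\cM]_{Qt}.
\]
\item[(H2)] \(\cF_0\) has an invariant measure \(\mu_0=h_0m\) with \(h_0\in\cC^2(\cM)\).
\item[(H3)] For each \(t\) there is a measure \(\mu_t\) such that \(\mu_0(\vf\circ\cF_t^n)\to\mu_t(\vf)\) for all \(\vf\in\cC^0(\cM)\).
\end{enumerate}

Given a measurable partition \(\mathscr P_t\) of \(\cM\setminus(\cS_0^-\cup\cS_t^-)\) into \(\cC^1\) curves, write the disintegration of \(m\) as \(m(g)=\int(\int_Wg\,p_W)\,dm_{\mathscr P_t}(W)\). For a function \(\rho\) on a curve \(W\), set
\[
\cov(\vf,n,t;\rho)=\left|\int_W\bigl(\vf\circ\cF_t^n-\mu_t(\vf)\bigr)\rho\right|.
\]
\begin{enumerate}
\item[(H4)] There are a summable positive sequence \(\Theta_n\) and such partitions, split measurably as \(\mathscr P_t=\mathscr P^1_t\sqcup\mathscr P_t^2\), for which
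\begin{gather*}
\cov(\vf,n,t;\rho p_W)\le\Theta_n\|\vf\|_{\cC^1}\|\rho\|_{\cC^1}\qquad(W\in\mathscr P^1_t,\ \rho\in\cC^1(W)),\\
\int_{\mathscr P_t^2}\cov(\vf,n,t;gp_W)\,dm_{\mathscr P_t}(W)\le t\,\Theta_n\|\vf\|_{\cC^1}\|g\|_{\cC^1}
\end{gather*}
whenever \(t\in(0,\ve]\), \(n\ge0\) and \(\vf,g\in\cC^1(\cM)\).
\item[(H5)] Each function \(h_0/|\det DF_{j,0}|\) has a Lipschitz derivative on \(\cM\).
\end{enumerate}

Condition (H5) is the one discussed in the introduction. It holds, for instance, when the unperturbed branches are \(\cC^3\) or have constant Jacobians. Let \(\nu_t=(\cF_t)_*\mu_0-\mu_0\). The following are \cite[Theorems 2.3 and 2.4]{C24}.

\begin{theorem}[Lipschitz continuity]\label{thm:Lip}
Assume (H0)--(H5). For \(t\in[0,\ve]\) and \(\vf\in\cC^1(\cM)\),
\[
|\mu_t(\vf)-\mu_0(\vf)|\le C\|\vf\|_{\cC^1}t.
\]
\end{theorem}

\begin{theorem}[Linear response]\label{thm:response}
Assume (H0)--(H5), and suppose that for some measure \(\widetilde\nu\)
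\begin{equation}\label{eq:initial}
\lim_{t\to0}t^{-1}\nu_t(\vf)=\widetilde\nu(\vf)\qquad\text{for all }\vf\in\cC^0(\cM).
\end{equation}
Then, for \(\vf\in\cC^1(\cM)\),
\[
\lim_{t\to0}\frac{\mu_t(\vf)-\mu_0(\vf)}t=\sum_{k\ge0}\widetilde\nu(\vf\circ\cF_0^k).
\]
\end{theorem}

Here \(\cF_0\) is extended to \(\partial\cM\) by continuity. We will see that \(\cF_0^k\) is then defined \(\widetilde\nu\)-almost everywhere.

\begin{remark}
Conditions (H4) and (H5) serve only to prove Lemma \ref{lem:decay}. If its conclusion is assumed instead, as in \cite[Remark 2.7]{C24}, both theorems hold without (H5). The proof of Theorem \ref{thm:response} also works along any sequence \(t_n\to0\).
\end{remark}

\section{Lipschitz continuity}\label{sec:Lip}

By (H3), \(|\mu_t(\vf)|\le C\|\vf\|_{\cC^0}\). Hence only small \(t\) matter, and we shrink \(\ve\) when convenient. We first compare the two maps branch by branch.

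\begin{lemma}\label{lem:branches}
The measure \(\nu_t\) has density
\begin{equation}\label{eq:density}
\sum_{j\in\cJ}\Bigl[\one_{\cM^-_{j,0}}(g_{j,t}-g_{j,0})+\bigl(\one_{\cM^-_{j,t}}-\one_{\cM^-_{j,0}}\bigr)g_{j,t}\Bigr],
\end{equation}
where, for some constant \(H\),
\[
\|g_{j,t}\|_{\cC^1}\le C,\qquad\|g_{j,t}-g_{j,0}\|_{\cC^0}\le Ct,\qquad\cM^-_{j,t}\triangle\cM^-_{j,0}\subseteq[\cS_0^-]_{Ht}.
\]
Under (H5) we also have \(\|g_{j,t}-g_{j,0}\|_{\cC^1}\le Ct\).
\end{lemma}

\begin{proof}
Fix \(j\), take \(\chi\in\cC^\infty_c(U)\) equal to \(1\) on \(\overline\cM\), and let
\[
T=\mathrm{id}+\bigl(\chi\,(F_{j,0}-F_{j,t})\bigr)\circ F_{j,t}^{-1},
\]
the second term being extended by zero. Then \(T\circ F_{j,t}=F_{j,0}\) on \(\overline\cM\) and \(\|T-\mathrm{id}\|_{\cC^2}\le Ct\). For small \(t\), \(T\) is an orientation preserving diffeomorphism of \(\bR^2\).

Extend \(h_0/|\det DF_{j,0}|\) from the square to a function \(w\in\cC^1_c(U)\), with Lipschitz derivative if (H5) holds. Put \(g_{j,0}=w\circ F_{j,0}^{-1}\), extended by zero, and
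\[
g_{j,t}=(g_{j,0}\circ T)\det DT .
\]
By the chain rule \(g_{j,t}\circ F_{j,t}=h_0/|\det DF_{j,t}|\) on \(\cM\). So \((\cF_t)_*\mu_0\) has density \(\sum_j\one_{\cM^-_{j,t}}g_{j,t}\), and \eqref{eq:density} follows from \(\mu_0=(\cF_0)_*\mu_0\). The three bounds on norms follow from
\[
g_{j,t}=g_{j,0}\circ T+O(t),\qquad\nabla g_{j,t}=(\nabla g_{j,0})\circ T+O(t).
\]

Finally, let \(d(x,\cS_0^-)>Ht\) with \(H\) large. The segment from \(x\) to \(Tx\) misses \(\cS_0^-\). By (H1), \(Tx\) lies outside \(F_{j,0}(\cM^+_{j,t}\triangle\cM^+_{j,0})\subseteq[\cS_0^-]_{Ct}\). Therefore
\[
x\in\cM^-_{j,t}\iff Tx\in F_{j,0}(\cM^+_{j,t})\iff Tx\in\cM^-_{j,0}\iff x\in\cM^-_{j,0}.\qedhere
\]
\end{proof}

Let \(m_\cS\) be the sum of the length measures of the arcs forming \(\cS_0^-\). For small \(r\), a disc of radius \(2r\) centered in \([\cS_0^-]_r\) has \(m_\cS\)-measure at least \(r\). Integrating over the centers and using Fubini's theorem, we get for every Borel set \(K\)
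\begin{equation}\label{eq:tube}
m\bigl(K\cap[\cS_0^-]_r\bigr)\le4\pi r\,m_\cS([K]_{2r}).
\end{equation}
In particular \(m(\cM^-_{j,t}\triangle\cM^-_{j,0})\le Ct\).

\begin{lemma}\label{lem:decay}
For \(\vf\in\cC^1(\cM)\) and \(n\ge0\), we have \(|\nu_t(\vf\circ\cF_t^n)|\le Ct\,\Theta_n\|\vf\|_{\cC^1}\).
\end{lemma}

\begin{proof}
Let \(t>0\), and let \(E\) be a measurable set which, up to a null set, is a union of curves of \(\mathscr P_t\). Integrating (H4) over these curves gives
\begin{equation}\label{eq:saturated}
\left|\int_E\bigl(\vf\circ\cF_t^n-\mu_t(\vf)\bigr)g\,dm\right|\le(m(E)+t)\,\|g\|_{\cC^1}\Theta_n\|\vf\|_{\cC^1}.
\end{equation}
The curves are connected and miss the boundaries of \(\cM^-_{j,0}\) and \(\cM^-_{j,t}\). So \eqref{eq:saturated} applies to \(\cM^-_{j,0}\), \(\cM^-_{j,t}\setminus\cM^-_{j,0}\) and \(\cM^-_{j,0}\setminus\cM^-_{j,t}\). The density \eqref{eq:density} is a sum of \(3\#\cJ\) terms \(\one_Eg\) with these sets. In each term, one of \(m(E)+t\) and \(\|g\|_{\cC^1}\) is \(O(t)\) and the other is bounded. Add the estimates; the constant \(\mu_t(\vf)\) drops out because \(\nu_t(1)=0\).
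\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Lip}}]
Since \(\nu_t(\vf\circ\cF_t^k)=\mu_0(\vf\circ\cF_t^{k+1})-\mu_0(\vf\circ\cF_t^k)\), (H3) gives
\begin{equation}\label{eq:telescope}
\mu_t(\vf)-\mu_0(\vf)=\sum_{k\ge0}\nu_t(\vf\circ\cF_t^k).
\end{equation}
Now apply Lemma \ref{lem:decay}.
\end{proof}

\section{Linear response}\label{sec:response}

It remains to find the limit of each term of \eqref{eq:telescope}, divided by \(t\). We work on the closed square, since \(\widetilde\nu\) may charge its boundary.

Let \(\Sigma\) be the closure of \(\cS_0^+\cap\cM\). If \(x\in\overline\cM\setminus\Sigma\), the intersection of \(\cM\) with a small disc around \(x\) lies in a single \(\cM^+_{j,0}\). Setting \(\cF_0(x)=F_{j,0}(x)\) defines \(\cF_0\) continuously on \(\overline\cM\setminus\Sigma\). Let
\[
E_0=\emptyset,\qquad E_{k+1}=\Sigma\cup\cF_0^{-1}(E_k),\qquad\omega=m+m_\cS .
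\]
By induction, \(E_k\) is compact and \(\cF_0^k\) is continuous on \(\overline\cM\setminus E_k\).

\begin{lemma}\label{lem:null}
We have \(\omega(E_k)=0\). Moreover, if \(t_n\to0\) and \(x_n\to x\notin E_k\), with \(\cF^k_{t_n}(x_n)\) defined, then \(\cF^k_{t_n}(x_n)\to\cF_0^k(x)\).
\end{lemma}

\begin{proof}
Clearly \(m(E_k)=0\), so for the first claim it suffices to show that \(E_k\cap\cS_0^-\) is finite. Inside \(\cM\) this is (H0), because \(E_k\cap\cM=\cS_0^{+,k}\).

For the boundary, note first that each arc of \(\cS_0^+\) meets \(\cM\) in finitely many subarcs. Indeed, all but two of them are crosscuts of the square, \(n\) disjoint crosscuts divide it into \(n+1\) regions, and each region contains some \(\cM^+_{j,0}\). Thus \(\Sigma\cap\partial\cM\) is finite. The remaining points of \(E_k\cap\partial\cM\) are sent into \(E_{k-1}\cap\cS_0^-\) by the finite-to-one map \(\cF_0\). By induction there are finitely many of them.

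For the second claim with \(k=1\), take \(j\) as in the definition of \(\cF_0(x)\). By (H1), for large \(n\) we have \(x_n\in\cM^+_{j,t_n}\), and \(F_{j,t_n}(x_n)\to F_{j,0}(x)\). Iterating gives the general case.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:response}}]
Lemma \ref{lem:branches} and \eqref{eq:tube} give, for all Borel sets \(K\),
\begin{equation}\label{eq:domination}
t^{-1}|\nu_t|(K)\le C\,\omega([K]_{2Ht}).
\end{equation}
Fix \(k\), and let \(O_\delta\) be the open \(\delta\)-neighborhood of \(E_k\) in \(\overline\cM\). The variation on an open set is lower semicontinuous under weak convergence, so
\[
|\widetilde\nu|(O_\delta)\le\limsup_{t\to0}t^{-1}|\nu_t|(O_\delta)\le C\,\omega([E_k]_\delta).
\]
By Lemma \ref{lem:null} the right side tends to zero with \(\delta\). In particular \(|\widetilde\nu|(E_k)=0\).

Take a continuous \(\zeta:\overline\cM\to[0,1]\) which vanishes near \(E_k\) and equals \(1\) outside \(O_\delta\). The function \(\zeta\cdot(\vf\circ\cF_0^k)\) is continuous. By Lemma \ref{lem:null} and compactness, it is the limit of \(\zeta\cdot(\vf\circ\cF_t^k)\) in \(L^\infty(m)\). Since \(t^{-1}|\nu_t|(\overline\cM)\le C\) by \eqref{eq:domination}, assumption \eqref{eq:initial} yields
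\[
t^{-1}\nu_t\bigl(\zeta\cdot(\vf\circ\cF_t^k)\bigr)\longrightarrow\widetilde\nu\bigl(\zeta\cdot(\vf\circ\cF_0^k)\bigr).
\]
As \(1-\zeta\) vanishes outside \(O_\delta\),
\[
\limsup_{t\to0}\bigl|t^{-1}\nu_t(\vf\circ\cF_t^k)-\widetilde\nu(\vf\circ\cF_0^k)\bigr|\le C\|\vf\|_{\cC^0}\,\omega([E_k]_\delta).
\]
Letting \(\delta\to0\) shows that the left side is zero. Now divide \eqref{eq:telescope} by \(t\) and pass to the limit term by term, as Lemma \ref{lem:decay} allows.
\end{proof}

\section{The perturbed Arnold cat map}\label{sec:cat}

Let \(t\in[0,1/8]\). We lift \eqref{eq:cat} to the plane by
\begin{equation}\label{eq:lift}
G_t(x,y)=A_t(x,y)+(0,t\lfloor y\rfloor)=A_0(x,y)-(0,t\{y\}),\qquad A_t=\begin{pmatrix}1&1\\1&2-t\end{pmatrix}.
\end{equation}
In this section and the next, \(\psi\) is a bounded \(\bZ^2\)-periodic Borel function, defined everywhere, and \(m(\psi)\) is its mean. A function on the square is identified with the periodic function that agrees with it on \([0,1)^2\). Then \(\psi\circ\catt\) is identified with \(\psi\circ G_t\). We write \(\Delta_v\psi=\psi(\cdot+v)-\psi\).

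An \emph{unstable segment of height \(\ell\)} is a set \(W=\{p+re:0\le r\le\ell\}\), where \(p\in\bR^2\), \(e=(a,1)\) and \(a\in[1/2,1]\). We put
\[
W(\psi)=\int_0^\ell\psi(p+re)\,dr .
\]
Since \(A_te=(a+1,a+2-t)\), the image \(A_tW\) is an unstable segment of height \(\lambda\ell\), where \(\lambda=a+2-t\in[19/8,3]\).

The characteristic polynomial of \(A_t\) is positive at \(0\) and negative at \(2/5\). Hence \(A_t\) has an eigenvalue \(\kappa\in(0,2/5)\). The corresponding eigenvector is \(s=(-b,1)\), with \(b=1/(1-\kappa)\in(1,2)\).

\begin{definition}
Let \(\|\psi\|_\star\) be the least \(K\in[0,\infty]\) such that, for all unstable segments \(W\) of height \(\ell\le1\) and all \(|\eta|\le1\),
\begin{align}
|W(\psi-m(\psi))|&\le K\ell^{3/4},\label{eq:N1}\\
|W(\Delta_{\eta s}\psi)|&\le\tfrac1{15}K|\eta|^{2/3}.\label{eq:N2}
\end{align}
\end{definition}

This seminorm vanishes on constants. It also controls the change of the mean under the map. To see this, let \(J(r)=\int_0^1\psi(u,u+r)\,du\), a \(1\)-periodic function with mean \(m(\psi)\). The substitution \(u=x+y\), \(r=(1-t)y\) gives \(m(\psi\circ G_t)=(1-t)^{-1}\int_0^{1-t}J\), that is,
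\begin{equation}\label{eq:mean}
m(\psi\circ G_t)-m(\psi)=\frac t{1-t}\left[m(\psi)-\int_0^1\!\!\int_0^1\psi(u,u-tr)\,du\,dr\right].
\end{equation}
The inner integral is over an unstable segment of height \(1\). Therefore
\begin{equation}\label{eq:drift}
|m(\psi\circ G_t)-m(\psi)|\le2t\|\psi\|_\star .
\end{equation}

\begin{proposition}\label{prop:contraction}
Let \(\ve_0=50^{-27}\) and \(\gamma=0.97\). For \(t\in[0,\ve_0]\) and every \(\psi\),
\[
\|\psi\circ G_t\|_\star\le\gamma\|\psi\|_\star .
\]
\end{proposition}

We prove this in Section \ref{sec:contraction}, without optimizing the constants. It implies the following theorem, which comprises \cite[Proposition 5.1 and Theorem 5.2]{C24}.

\begin{theorem}\label{thm:cat}
For each \(t\in[0,\ve_0]\) there is a probability measure \(\mu_t\) such that \(m(\vf\circ\catt^n)\to\mu_t(\vf)\) for all \(\vf\in\cC^0(\cM)\). For \(\vf\in\cC^1(\cM)\):
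\begin{enumerate}
\item[(a)] \(|\mu_t(\vf)-m(\vf)|\le C\|\vf\|_{\cC^1}t\), and the linear response formula \eqref{eq:cat-formula} holds.
\item[(b)] If \(W\subset\cM\) is a segment with slope in \([0,\infty]\), \(\rho\in\cC^1(W)\) and \(n\ge0\), then
\[
\left|\int_W(\vf\circ\catt^n)\rho-\mu_t(\vf)\int_W\rho\right|\le C\gamma^n\|\rho\|_{\cC^1}\|\vf\|_{\cC^1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(\|\vf\|_{\cC^1}\le1\). The periodic extension of \(\vf\) can jump only on the grid \(\{x\in\bZ\}\cup\{y\in\bZ\}\). Outside the \(3|\eta|\)-neighborhood of the grid we have \(|\Delta_{\eta s}\vf|\le C|\eta|\). An unstable segment of height at most \(1\) meets this neighborhood in a set of length at most \(C|\eta|\). Thus \eqref{eq:N2} holds with a uniform constant, and so does \eqref{eq:N1}, because \(\vf\) is bounded. By Proposition \ref{prop:contraction}, the functions \(\vf_n=\vf\circ G_t^n\) satisfy
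\begin{equation}\label{eq:decay}
\|\vf_n\|_\star\le C\gamma^n .
\end{equation}
By \eqref{eq:drift}, \(m(\vf_n)\) has a limit \(\mu_t(\vf)\), and
\begin{equation}\label{eq:rate}
|m(\vf_n)-\mu_t(\vf)|\le Ct\gamma^n .
\end{equation}
By uniform approximation the limit exists for all continuous \(\vf\), and it defines a probability measure.

(a) The Lipschitz bound is \eqref{eq:rate} with \(n=0\). Summing \eqref{eq:mean} over \(\psi=\vf_k\) gives
\[
\frac{\mu_t(\vf)-m(\vf)}t=\frac1{1-t}\sum_{k\ge0}\left[m(\vf\circ G_t^k)-\int_0^1\!\!\int_0^1\vf\circ G_t^k(u,u-tr)\,du\,dr\right].
\]
By \eqref{eq:decay} the \(k\)th bracket is at most \(C\gamma^k\) in modulus, so we may let \(t\to0\) term by term. Since \(|G_t-A_0|\le t\) everywhere, \(G_t^k(p_t)\to A_0^kp\) whenever \(p_t\to p\). The point \(A_0^kp\) is off the grid for almost every \(p\). The point \(A_0^k(u,u)\) is off the grid for all but finitely many \(u\in[0,1]\). By dominated convergence and the invariance of \(m\) under \(\cato\), the \(k\)th bracket tends to the \(k\)th term of \eqref{eq:cat-formula}.

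(b) We may assume \(n\ge1\). On \(\cM\) we have \(G_t=A_t\). If \(W\) has unit direction \((v_1,v_2)\) with \(v_1,v_2\ge0\), then \(A_tW\) is an unstable segment of height at most \(3\), and
\[
\int_W\bigl(\vf_n-\mu_t(\vf)\bigr)=\frac{(A_tW)\bigl(\vf_{n-1}-\mu_t(\vf)\bigr)}{v_1+(2-t)v_2}.
\]
The denominator is at least \(1\). By \eqref{eq:decay} and \eqref{eq:rate}, the numerator is \(O(\gamma^n)\). The same bound holds for every subsegment of \(W\), and an integration by parts inserts the density \(\rho\).
\end{proof}

\section{Contraction}\label{sec:contraction}

We now prove Proposition \ref{prop:contraction}. After subtracting a constant and rescaling, we may assume throughout that
\[
m(\psi)=0,\qquad\|\psi\|_\star\le1 .
\]
The map stretches a segment of height \(1\) to height at most \(3\). The main point is that \eqref{eq:N1} extends to these longer segments with no loss in the constant.

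\begin{lemma}\label{lem:long}
If \(W\) is an unstable segment of height \(\ell\le3\) and \(|v|\le1\), then
\[
|W(\Delta_v\psi)|\le3|v|^{2/3},\qquad|W(\psi)|\le\ell^{3/4}.
\]
\end{lemma}

\begin{proof}
Let \(e=(a,1)\) be the direction of \(W\). We have \(v=\xi e+\eta s\), where
\[
\xi=\frac{v_1+bv_2}{a+b},\qquad\eta=\frac{av_2-v_1}{a+b}.
\]
Since \(a\ge1/2\) and \(b\ge1\), both linear forms have norm at most \(1\).

Sliding \(W\) along its own line by \(\xi e\) changes \(W(\psi)\) by the difference of two integrals over segments of height \(|\xi|\). We bound these by \eqref{eq:N1}. For the further translation by \(\eta s\), we cut the segment in three and use \eqref{eq:N2}. This gives
\begin{equation}\label{eq:translation}
|W(\Delta_v\psi)|\le2|\xi|^{3/4}+\tfrac15|\eta|^{2/3},
\end{equation}
which implies the first claim.

Now average over \(v\in[-\frac12,\frac12]^2\). The average of \(W(\Delta_v\psi)\) is \(-W(\psi)\), because \(m(\psi)=0\). The average of \(\xi^2\) is at most \(1/12\). By \eqref{eq:translation} and Jensen's inequality,
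\[
|W(\psi)|\le2\cdot12^{-3/8}+\tfrac15<1 .
\]
This proves the second claim for \(\ell\ge1\). For \(\ell\le1\) it is \eqref{eq:N1}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:contraction}}]
Let \(W\) be an unstable segment of height \(\ell\le1\). The lines \(y\in\bZ\) cut it into at most two pieces, and \(G_t\) is affine on each. Their images are unstable segments \(W_1,W_2\), one possibly of height zero, whose heights satisfy \(\ell_1+\ell_2=\lambda\ell\le3\). For every bounded Borel function \(f\),
\begin{equation}\label{eq:push}
W(f\circ G_t)=\lambda^{-1}\bigl(W_1(f)+W_2(f)\bigr).
\end{equation}

We first check \eqref{eq:N1} for \(\psi\circ G_t\). By Lemma \ref{lem:long} and concavity,
\[
|W(\psi\circ G_t)|\le\lambda^{-1}\bigl(\ell_1^{3/4}+\ell_2^{3/4}\bigr)\le(2/\lambda)^{1/4}\ell^{3/4}\le0.96\,\ell^{3/4}.
\]
By \eqref{eq:drift}, subtracting the mean costs at most \(2t\ell\). So \eqref{eq:N1} holds with \(K=0.96+2t\le\gamma\).

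We turn to \eqref{eq:N2}. After translating \(W\), we may assume \(0<\eta\le1\). For \(p=(x,y)\), formula \eqref{eq:lift} gives
\[
G_t(p+\eta s)=G_t(p)+\kappa\eta s+\one_B(p)\,(0,t),\qquad B=\bigl\{(x,y):\{y\}\ge1-\eta\bigr\}.
\]
Consequently
\begin{equation}\label{eq:commute}
\Delta_{\eta s}(\psi\circ G_t)(p)=(\Delta_{\kappa\eta s}\psi)(G_tp)+\one_B(p)\,(\Delta_{(0,t)}\psi)(G_tp+\kappa\eta s).
\end{equation}

Since \(\lceil\ell_1\rceil+\lceil\ell_2\rceil\le4\), the segments \(W_1,W_2\) split into at most four pieces of height at most \(1\). By \eqref{eq:push} and \eqref{eq:N2}, the integral over \(W\) of the first term of \eqref{eq:commute} has modulus at most
\[
\frac4\lambda\cdot\frac{(\kappa\eta)^{2/3}}{15}\le\frac{32}{19}\Bigl(\frac25\Bigr)^{2/3}\frac{\eta^{2/3}}{15}\le0.92\,\frac{\eta^{2/3}}{15}.
\]

The set \(W\cap B\) consists of at most two segments of height at most \(\eta\), one in each piece of \(W\). So the integral of the second term is a sum of at most two quantities \(\lambda^{-1}V(\Delta_{(0,t)}\psi)\), where \(V\) is an unstable segment of height at most \(3\eta\). The two estimates of Lemma \ref{lem:long} give
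\[
|V(\Delta_{(0,t)}\psi)|\le\min\bigl\{2(3\eta)^{3/4},\,3t^{2/3}\bigr\}\le5\bigl(\eta^{3/4}\bigr)^{8/9}\bigl(t^{2/3}\bigr)^{1/9}=5\,t^{2/27}\eta^{2/3}.
\]
As \(2/\lambda\le1\), condition \eqref{eq:N2} holds for \(\psi\circ G_t\) with \(K=0.92+75\,t^{2/27}\). For \(t\le\ve_0\) this is at most \(0.95\).
\end{proof}

\appendix

\section{Assumption (H5) cannot be omitted}\label{sec:app}

\begin{proposition}
There is a family which is admissible in the sense of \cite[Definition 2.2]{C24} and satisfies \eqref{eq:initial}, but for which \((\mu_t(\vf)-\mu_0(\vf))/t\) is unbounded as \(t\to0\) when \(\vf(x,y)=2y-1\).
\end{proposition}

\begin{proof}
\emph{The families.} Fix a nonzero \(\beta\in\cC_c^\infty((0,1))\) with \(0\le\beta\le1\). Let \(\cU\) be the closed ball of small radius \(\delta\) around zero in \(\cC^0([0,1])\). For \(u\in\cU\), solve \(V''=u\), \(V(0)=V(1)=0\), and set
\[
\tau_1(x)=\frac x4+V(x),\qquad\tau_2(x)=\frac{x+1}4-V(x),\qquad\tau_3(x)=\frac{x+1}2 .
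\]
Let \(f_t\) be the interval map with inverse branches \(\tau_{1,t}=\tau_1\circ(\mathrm{id}+t\beta)\), \(\tau_2\) and \(\tau_3\). With \(\sigma=\one_{(1/2,1)}\), define
\[
\cF_t(x,y)=\Bigl(f_t(x),\frac{y+\sigma(x)}2\Bigr).
\]
Extending \(u\) to a small compactly supported function on \(\bR\) extends the branches to \(\cC^2\) diffeomorphisms of the plane. The domains are fixed rectangles, and the only moving branch of \(f_t\) is \((\mathrm{id}+t\beta)^{-1}\circ\tau_1^{-1}\). So (H1) holds, also in the form of \cite{C24}. The singularities of the iterates are vertical segments in \(\cM\), which cross \(\cS_t^-=\partial\cM\cup\{y=1/2\}\) transversally. Since \(\tau_1'+\tau_2'=\tau_3'=1/2\), (H2) holds with \(h_0=1\). The density of \(\nu_t/t\) is \(2\cdot\one_{\{y<1/2\}}(\tau_{1,t}'-\tau_1')/t\). It converges uniformly to \(2\cdot\one_{\{y<1/2\}}(\beta\tau_1')'\), which gives \eqref{eq:initial}.

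\emph{Conditions (H3) and (H4).} The transfer operator \(P_t\) of \(f_t\) satisfies
\[
\|(P_t\rho)'\|_\infty\le\tfrac38\|\rho'\|_\infty+C(\delta+t)\|\rho\|_{\cC^1}.
\]
If \(\int\rho=0\), then \(\|\rho\|_\infty\le\|\rho'\|_\infty\), and for small \(\delta\) and \(\ve\) the right side is at most \(\frac12\|\rho'\|_\infty\). Hence there are invariant probability densities \(q_t\), with \(q_0=1\), such that
\begin{equation}\label{eq:gap}
\Bigl\|P_t^n\rho-q_t\int\rho\Bigr\|_\infty\le C2^{-n}\|\rho\|_{\cC^1}
\end{equation}
for all \(\rho\in\cC^1\), uniformly in \(u\) and \(t\). The map \(\cF_t^n\) contracts vertical segments by \(2^{-n}\). So for \(\|g\|_{\cC^1}\le1\) and every \(y\),
\[
\int_0^1g(\cF_t^{n+l}(x,y))\rho(x)\,dx=\int_0^1g(\cF_t^n(x,0))P_t^l\rho(x)\,dx+O(2^{-n}\|\rho\|_\infty).
\]
Taking \(\rho=q_t\) and \(y=0\) shows that \(\int g(\cF_t^n(x,0))q_t(x)\,dx\) converges at rate \(2^{-n}\). Call the limit \(\mu_t(g)\). Taking \(l\in\{n,n+1\}\) and using \eqref{eq:gap} now gives (H3) and (H4), with the partition into horizontal segments, \(\mathscr P_t^2=\emptyset\) and \(\Theta_n=C2^{-n/2}\). The convergence is uniform in \(u\). Since each \(m(\vf\circ\cF_t^n)\) is continuous in \(u\), so is \(\mu_t(\vf)\).

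\emph{The response for \(u\in\cC^1\).} Let \(r_n=2\sigma\circ f_0^n-1\). Since \(P_0\sigma=1/2\), the \(r_n\) are independent fair signs under Lebesgue measure. By \eqref{eq:gap},
\begin{equation}\label{eq:signs}
\sum_{n\ge0}\Bigl|\int r_n\rho\Bigr|\le C\|\rho\|_{\cC^1}.
\end{equation}
For \(\vf=2y-1\) we have \(\vf\circ\cF_0=(\vf+r_0)/2\) and \(\mu_0(\vf)=\widetilde\nu(\vf)=0\). If \(u\in\cC^1\), then (H5) holds, and Theorem \ref{thm:response} gives
\[
R(u):=\lim_{t\to0}\frac{\mu_t(\vf)}t=\sum_{n\ge0}\widetilde\nu(r_n)=\sum_{n\ge0}\int_0^1r_n\,(\beta'\tau_1'+\beta u).
\]

\emph{Conclusion.} Suppose that \(\mu_t(\vf)=O(t)\) for every \(u\in\cU\). Then the closed sets \(\{u:|\mu_t(\vf)|\le Kt\text{ for all }t\}\), \(K\in\bN\), cover \(\cU\). By Baire's theorem, one of them contains a closed ball \(\cU'\) of \(\cC^0([0,1])\) with center \(u_0\in\cC^1\) and radius \(\eta>0\). Thus \(|R|\le K\) on \(\cU'\cap\cC^1\).

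Fix \(N\), let \(S_N=r_0+\dots+r_{N-1}\), and consider
\[
\Phi(u)=u_0+\eta\,\sgn(S_N)\,(\beta\circ f_0^N),
\]
where \(f_0\) and \(S_N\) are those associated with \(u\). The function \(S_N\) is constant on each branch domain of \(f_0^N\), and \(\beta\circ f_0^N\) vanishes near the endpoints of these domains. So \(\Phi\) maps \(\cU'\) continuously into a \(\cC^1\)-bounded subset of \(\cU'\). By Schauder's theorem it has a fixed point \(u_N\in\cU'\cap\cC^1\). For this \(u_N\), applying \eqref{eq:signs} to \(\beta'\tau_1'+\beta u_0\) gives
\[
R(u_N)=O(1)+\eta\int|S_N|\,\beta\,(\beta\circ f_0^N)+\eta\sum_{n\ge0}\int r_n\,\beta\,P_0^N(\beta\sgn S_N),
\]
uniformly in \(N\). The inverse branches \(\tau\) of \(f_0^N\) satisfy \(\sum_\tau\tau'=1\). They also satisfy \(|\tau''|\le C\tau'\), by the chain rule and uniform contraction. Hence \(P_0^N(\beta\sgn S_N)\) is bounded in \(\cC^1\), and the last sum is \(O(1)\) by \eqref{eq:signs}.

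For any \(L>0\), the remaining integral is at least
\[
L\left(\int\beta\,(\beta\circ f_0^N)-m\bigl(|S_N|<L\bigr)\right).
\]
This tends to \(L(\int\beta)^2\) as \(N\to\infty\), by \eqref{eq:gap} and because \(S_N\) is a simple random walk. Hence \(R(u_N)\to\infty\), contradicting \(|R(u_N)|\le K\).
\end{proof}

\end{document}
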